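\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\begin{center}
\Large\bf Affine Point Processes: A Short Proof of the\\ Precise Large Deviation Expansions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Affine point processes model arrivals that excite further arrivals. Gao and Zhu [arXiv:1903.06371] used mod-$\phi$ convergence to expand their large deviation probabilities and tail expectations to all orders. In this paper, we give a short, self-contained proof. It combines a contraction property of the Riccati equations with one Fourier inversion, and it yields a single formula for all coefficients. The non-lattice part of the original theorem is false without a Cram\'er-type condition on the marks. We identify the necessary and sufficient condition, and our proof covers every model that satisfies it.
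\end{abstract}

\section{Introduction}

An affine point process \cite{Errais} is a marked point process driven by an affine jump diffusion. The diffusion determines the arrival rates, and each arrival makes the diffusion jump. This feedback produces clusters of events, as in the Hawkes model \cite{Hawkes}, while transforms can still be computed from ordinary differential equations (ODEs) of Riccati type.

Let $V(t)$ be the sum of all marks up to time $t$. Zhang et al.\ \cite{Zhang} found the exponential decay rate of $\PP(V(t)\ge Rt)$. The main result of Gao and Zhu \cite[Theorem 4]{GZ} refines this to an expansion in powers of $1/t$, both for this probability and for the tail expectations $\E[g(V(t)-Rt)1_{V(t)\ge Rt}]$. Their proof, the only one we know of, uses the mod-$\phi$ theory of \cite{FMN}. It requires a change of measure, the ergodicity of the tilted process and the construction of an infinitely divisible law. In the non-lattice case it continues with an Edgeworth expansion, a further expansion of each Edgeworth term, and a passage from discrete to continuous time.

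In this paper, we prove the expansions without these steps, using only It\^o's formula, elementary ODE theory and Fourier inversion. We also correct the statement. The non-lattice expansion in \cite{GZ} fails, for instance, when the marks take the two values $1$ and $\sqrt2$. We prove it under condition \eqref{eq:C} below, and we show separately that it is false whenever \eqref{eq:C} does not hold.

The techniques we use have a long history. Exponential tilting goes back to Cram\'er and to Bahadur and Rao \cite{BR}, and inversion through the saddle point to Daniels \cite{Daniels}; see \cite{CS} for dependent variables. The closest general results are those of Fernando and Hebbar \cite{FH1,FH2}, who work under spectral assumptions on a family of operators. They apply Parseval's formula to the tilted law for smooth test functions, and they show that the attainable order for tail probabilities depends on arithmetic properties of the summands. Polynomial relaxations of Cram\'er's condition also appear in \cite{AP}. Comparison arguments for affine Riccati equations and the transform formula are developed in \cite{KM,SV}, and the equilibria of these equations are related to long-term moments in \cite{GK,JKX}. Expansions for Hawkes processes, again by the mod-$\phi$ method, are given in \cite{FGZ,WH}.

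Our approach has two steps.

First, we show that the complex Riccati flow preserves a convex set and contracts it. This gives the asymptotics of $\E[e^{\theta V(t)}]$ with an exponentially small error, uniformly on a whole half-plane. Because of this uniformity, one estimate controls all Fourier frequencies.

Second, we write the tail expectation itself as a truncated Fourier integral, instead of approximating a distribution function. The lattice and non-lattice cases then lead to the same integral, and Taylor's formula expands it.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:fourier} contains two general facts on Fourier integrals, whose short proofs are in the Appendix. The expansions are proved in Section~\ref{sec:proof}. Section~\ref{sec:nec}, which that proof does not use, gives the counterexample and the necessity of \eqref{eq:C}.

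\section{Affine point processes and existing results}\label{sec:model}

We work in the setting of \cite{GZ,Zhang}. Let $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. On a filtered probability space with filtration $(\mathbb F_t)$, the process $X$ takes values in $\R_+^m\times\R^{d-m}$ and solves
\[
dX(t)=(b-\beta X(t))\,dt+\sigma(X(t))\,dW(t)+\sum_{i=1}^n\gamma_i\int_{\R_+}z\,N_i(dt,dz),\qquad X(0)=x_0 .
\]
Here $W$ is a Brownian motion, $\sigma(x)\sigma(x)^T=a+\sum_j\alpha^jx_j$, and the counting measure $N_i$ has compensator $(\lambda_i+\kappa_i^TX(t))\,dt\,\varphi_i(dz)$. Let $Z_i\ge0$ have the mark distribution $\varphi_i$, and put
\[
M_i(s)=\E[e^{sZ_i}],\qquad V(t)=\sum_{i=1}^n\int_0^t\int_{\R_+}z\,N_i(ds,dz).
\]

\begin{assumption}\label{ass}
(I) The matrices $a,\alpha^j$ are symmetric positive semi-definite, $a_{I,I}=0$, $\beta_{I,J}=0$, and the off-diagonal entries of $\beta_{I,I}$ are nonpositive. For $j\in I$, the block $\alpha^j_{I,I}$ vanishes except for the entry $\alpha_j:=\alpha^j_{j,j}$, and $\kappa_{i,j},\gamma_{i,j}\ge0$. For $j\in J$, $\alpha^j=0$ and $\kappa_{i,j}=0$. All $\lambda_i$ are nonnegative.

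(II) $\alpha_j>0$ and $b_j>0$ for $j\in I$, and $\lambda_i+\sum_j\kappa_{i,j}>0$ for all $i$.

(III) All eigenvalues of $\beta-\sum_i\E[Z_i]\gamma_i\kappa_i^T$ have positive real part.

(IV) Each $M_i$ is finite near $0$.
\end{assumption}

These are the hypotheses of \cite[Theorem 4]{GZ}, and they are in force throughout. (The sign of $\kappa$ is dictated by the nonnegativity of the intensities.) Define
\begin{align*}
F_j(\theta,u)&=-(\beta^Tu)_j+\tfrac12u^T\alpha^ju+\sum_{i=1}^n\kappa_{i,j}\big(M_i(\theta+\gamma_i^Tu)-1\big),\qquad 1\le j\le d,\\
G(\theta,u)&=b^Tu+\sum_{i=1}^n\lambda_i\big(M_i(\theta+\gamma_i^Tu)-1\big).
\end{align*}
As in \cite{GZ,Zhang}, $u^*(\theta)$ denotes the continuous real branch of solutions of $F(\theta,u)=0$ with $u^*(0)=0$. It is defined, with all $M_i(\theta+\gamma_i^Tu^*(\theta))$ finite, for $\theta$ below a critical value $\theta_c>0$. Set
\[
\eta(\theta)=G(\theta,u^*(\theta)),\qquad r=\eta'(0),\qquad \I(R)=\sup_{\theta<\theta_c}\{\theta R-\eta(\theta)\}.
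\]
It is shown in \cite{Zhang} that $t^{-1}\log\PP(V(t)\ge Rt)\to-\I(R)$ for $R>r$. We need only the definitions above, and not this result.

The coordinates in $J$ can be discarded. Indeed, the dynamics of $(X_I,V)$ do not involve $X_J$. The matrix in (III) is block triangular, so both of its diagonal blocks inherit (III), and one of them is $\beta_{J,J}$. The equations $F_j=0$ for $j\in J$ read $\beta_{J,J}^Tu_J=0$, so $u_J^*=0$. \emph{From now on we therefore take $d=m$.} Then $X\ge0$, $a=0$ and $u^T\alpha^ju=\alpha_ju_j^2$.

Inequalities between vectors, strict or not, hold in every coordinate. We write $\ii=\sqrt{-1}$. The letters $C,c$ denote positive constants that may change from line to line and do not depend on time or on the transform variable.

\section{Main results: precise large deviations}\label{sec:main}

We call the marks \emph{lattice} if, for some $\mathbf b>0$, all $Z_i$ lie in $\mathbf b\mathbb Z$ almost surely. The largest such $\mathbf b$ is their \emph{span}. Let
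\[
D(y)=\sum_{i=1}^n\E[1-\cos(yZ_i)].
\]
For non-lattice marks, the relevant condition is
\begin{equation}\label{eq:C}
\liminf_{y\to\infty}\,y^{\varepsilon}D(y)>0\qquad\text{for every }\varepsilon>0. \tag{C}
\end{equation}
It holds as soon as one $Z_i$ satisfies Cram\'er's condition $\limsup_{y\to\infty}|\E[e^{\ii yZ_i}]|<1$, for example if one $\varphi_i$ has an absolutely continuous component.

\begin{theorem}\label{thm:main}
Let $R>r$, and let $h<\theta_c$ satisfy $\eta'(h)=R$. Let $g:\R_+\to\R$ satisfy $|g(x)|\le\bar ae^{\bar hx}$ for some $\bar a>0$ and $\bar h<h$. There are constants $(c_k)_{k\ge0}$ with the following properties.
\begin{itemize}
\item[(1)] If the marks are lattice with span $\mathbf b$, then for every integer $v\ge0$, as $t\to\infty$ with $Rt\in\mathbf b\mathbb N$,
\begin{equation}\label{eq:main}
\E\big[g(V(t)-Rt)1_{V(t)\ge Rt}\big]
=\frac{e^{-t\I(R)}}{\sqrt{2\pi t\eta''(h)}}\left(\sum_{k=0}^v\frac{c_k}{t^k}+O\Big(\frac1{t^{v+1}}\Big)\right).
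\end{equation}
\item[(2)] Suppose that the marks are non-lattice and that $g(x)e^{-hx}$ has bounded variation on $\R_+$. Under \eqref{eq:C}, the expansion \eqref{eq:main} holds for every $v\ge0$ as $t\to\infty$. Without \eqref{eq:C}, it holds with the bracket replaced by $c_0+o(1)$.
\end{itemize}
In both cases, $g\equiv1$ gives the expansion of $\PP(V(t)\ge Rt)$.
\end{theorem}

The coefficients are
\begin{equation}\label{eq:ck}
c_k=\frac{(-1)^k\sqrt{\eta''(h)}}{2^k\,k!}\,\big(\tilde g\,\psi\,\Phi^{-k-1/2}\big)^{(2k)}(h),
\qquad
\Phi(\theta)=2\,\frac{\eta(\theta)-\eta(h)-R(\theta-h)}{(\theta-h)^2}.
\end{equation}
Here $\Phi(h)=\eta''(h)$, the function $\psi$ is given by \eqref{eq:psi}, and
\[
\tilde g(\theta)=\mathbf b\sum_{k\ge0}g(k\mathbf b)e^{-\theta k\mathbf b}\ \text{ in case (1)},\qquad
\tilde g(\theta)=\int_0^\infty g(x)e^{-\theta x}dx\ \text{ in case (2)}.
\]
In particular, $c_0=\tilde g(h)\psi(h)$. The second result says that \eqref{eq:C} cannot be weakened.

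\begin{theorem}\label{thm:nec}
Let $R$ and $h$ be as above, and let the marks be non-lattice. Suppose that there are constants $(d_k)_{k\ge0}$ such that, for every $v\ge1$,
\begin{equation}\label{eq:claimed}
\PP(V(t)\ge Rt)=\frac{e^{-t\I(R)}}{\sqrt{2\pi t\eta''(h)}}\left(\sum_{k=0}^v\frac{d_k}{t^k}+o\Big(\frac1{t^{v}}\Big)\right).
\end{equation}
Then \eqref{eq:C} holds.
\end{theorem}

\begin{remark}
We compare these statements with \cite[Theorem 4]{GZ}.

(a) Part (1) is the lattice part of that theorem. The conventions that $\mathbf b$ is the span and that $h$ is interior to the domain of $\eta$ are those of \cite[Section 4]{GZ}.

(b) The non-lattice part of that theorem concerns $g(x)=x^\Delta\sum_{k\ge0}g_kx^k$ with $0\le\Delta<1$ and $|g_k|\le\bar a\bar h^k/k!$, where $0<\bar h<h$. (The absolute value is not printed there but must be intended, since otherwise $g(x)=-e^{x^2}$ would qualify.) The power series and its derivative are $O(e^{\bar hx})$. Hence $g$ satisfies our growth bound with a slightly larger $\bar h$, and $g(x)e^{-hx}$ has an integrable derivative. So Part (2) covers all these functions.

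(c) In \cite{GZ}, \eqref{eq:claimed} is asserted for all non-lattice marks. Appendix A.2 of that paper uses the bound $\sup_{|y|\ge\delta}|e^{\eta(\ii y)}|<1$, which is Cram\'er's condition and does not follow from the non-lattice property. By Theorems~\ref{thm:main} and~\ref{thm:nec}, the non-lattice part of \cite[Theorem 4]{GZ} is true if and only if \eqref{eq:C} holds.
\end{remark}

\section{Two general results on Fourier integrals}\label{sec:fourier}

The two facts in this section do not involve point processes, and both are proved in the Appendix. The first is Laplace's method, with the coefficients in the form usually attributed to Perron.

\begin{proposition}\label{prop:laplace}
Let $A$ and $\Phi$ be analytic near $h$, with $\Phi(h)>0$. For all small $\delta>0$ and every integer $v\ge0$, as $t\to\infty$,
\[
\frac1{2\pi}\int_{-\delta}^{\delta}A(h+\ii y)\,e^{-ty^2\Phi(h+\ii y)/2}dy
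=\frac1{\sqrt{2\pi t}}\left(\sum_{k=0}^v\frac{(-1)^k\big(A\Phi^{-k-1/2}\big)^{(2k)}(h)}{2^k\,k!\,t^k}+O\Big(\frac1{t^{v+1}}\Big)\right).
\]
\end{proposition}

The second is a truncated Parseval formula. It is a variant of classical smoothing estimates; compare Esseen's concentration inequality \cite[Chapter III]{Petrov} and the band-limited approximations in \cite{Vaaler}. We write $\hat f(y)=\int f(x)e^{-\ii yx}dx$, and $\TV(f)$ for the total variation of $f$ on $\R$.

\begin{proposition}\label{prop:parseval}
Let $\mu$ be a finite positive measure on $\R$, let $\chi(y)=\int e^{\ii yx}\mu(dx)$, and let $f$ be Lebesgue integrable and of bounded variation. For every $T>0$, with an absolute constant $C$,
\[
\left|\int f\,d\mu-\frac1{2\pi}\int_{-T}^T\hat f(y)\chi(y)\,dy\right|\le\frac{C\,\TV(f)}{T}\int_{-T}^T|\chi(y)|\,dy .
\]
\end{proposition}

\section{The transform of $V(t)$ and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

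We first state what is needed about the process, then deduce Theorem~\ref{thm:main}, and finally prove the statement.

\subsection{Large-time behavior of the transform}

\begin{theorem}\label{thm:transform}
Let $0<\rho<\theta_c$ and $\HH=\{\theta\in\mathbb C:\re\theta\le\rho\}$.
\begin{itemize}
\item[(i)] There are an extension of $\eta$ to $\HH$ and a function $\psi$ on $\HH$, both bounded on $\HH$ and analytic in its interior, such that $\psi>0$ on the real axis and
\[
\sup_{\theta\in\HH}\left|e^{-t\eta(\theta)}\E\big[e^{\theta V(t)}\big]-\psi(\theta)\right|\le Ce^{-ct},\qquad t\ge0 .
\]
\item[(ii)] For fixed $h\in(0,\rho)$, we have $\re\eta(h+\ii y)\le\eta(h)-cD(y)$ for all $y\in\R$.
\end{itemize}
\end{theorem}

On compact sets, the convergence in (i) is that of \cite[Theorem 13]{GZ}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Theorem~\ref{thm:transform}(i), $\eta$ is the limit on $(-\infty,\theta_c)$ of the convex nondecreasing functions $t^{-1}\log\E[e^{\theta V(t)}]$. Since $R>\eta'(0)$, it follows that $h>0$, $R>0$ and $\I(R)=hR-\eta(h)>0$. The marks are not all zero, so $D(y)\ge cy^2$ near $0$. Fix $\rho\in(h,\theta_c)$. Letting $y\to0$ in Theorem~\ref{thm:transform}(ii) gives $\eta''(h)>0$.

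Put
\[
f(x)=g(x)e^{-hx}1_{x\ge0},\qquad \mu_t(dx)=e^{t\I(R)+hx}\,\PP(V(t)-Rt\in dx).
\]
The left side of \eqref{eq:main} equals $e^{-t\I(R)}\int f\,d\mu_t$. By Theorem~\ref{thm:transform}, the transform $\chi_t(y)=\int e^{\ii yx}\mu_t(dx)$ satisfies, uniformly in $y\in\R$,
\begin{equation}\label{eq:chi}
\chi_t(y)=e^{-ty^2\Phi(h+\ii y)/2}\big(\psi(h+\ii y)+O(e^{-ct})\big),\qquad|\chi_t(y)|\le Ce^{-ctD(y)} .
\end{equation}
The function $\tilde g$ is analytic near $h$ and bounded on the line $\re\theta=h$. Define
\[
Q_t(T)=\frac1{2\pi}\int_{-T}^T\tilde g(h+\ii y)\chi_t(y)\,dy .
\]
Fix a small $\delta>0$. By \eqref{eq:chi} and Proposition~\ref{prop:laplace} with $A=\tilde g\psi$, the quantity $e^{-t\I(R)}Q_t(\delta)$ has the expansion \eqref{eq:main} with the coefficients \eqref{eq:ck}. It remains to compare $\int f\,d\mu_t$ with $Q_t(\delta)$.

\emph{Lattice case.} The measure $\mu_t$ is carried by $\mathbf b\mathbb Z$, so integrating the series $\tilde g$ term by term gives $\int f\,d\mu_t=Q_t(\pi/\mathbf b)$. Since $\mathbf b$ is the span, the continuous function $D$ is positive for $\delta\le|y|\le\pi/\mathbf b$. Hence $Q_t(\pi/\mathbf b)-Q_t(\delta)=O(e^{-ct})$, which proves Part (1).

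\emph{Non-lattice case.} Now $\hat f(y)=\tilde g(h+\ii y)$, and $D(y)>0$ for all $y\ne0$. We have $\int_{-\delta}^\delta|\chi_t|\le C/\sqrt t$ by \eqref{eq:chi}. So Proposition~\ref{prop:parseval} gives, for $T\ge1$ and with constants independent of $T$,
\begin{equation}\label{eq:error}
\left|\int f\,d\mu_t-Q_t(\delta)\right|\le\frac{C}{T\sqrt t}+C\int_{\delta\le|y|\le T}e^{-ctD(y)}dy .
\end{equation}
For fixed $T$ the last integral is exponentially small. As $T$ is arbitrary, the left side is $o(t^{-1/2})$, which gives the leading term. Under \eqref{eq:C}, take $T=t^{v+1}$ and $\varepsilon=1/(2v+2)$. Then $D(y)\ge c|y|^{-\varepsilon}\ge c/\sqrt t$ for $\delta\le|y|\le T$. The right side of \eqref{eq:error} is therefore at most $Ct^{-v-3/2}+Ct^{v+1}e^{-c\sqrt t}$, which proves Part (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transform}}

Let $\mathcal D$ be the set of real $(\theta,u)$ for which all $M_i(\theta+\gamma_i^Tu)$ are finite. It is convex, it is preserved when coordinates are decreased, and its interior $\mathcal D^\circ$ contains the origin. Each $F_j$ is convex on $\mathcal D$. The functions $F$ and $G$ are analytic at the complex points whose real part lies in $\mathcal D^\circ$, and the Jacobian of $F$ in $u$ is
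\begin{equation}\label{eq:jac}
F_u(\theta,u)_{j,k}=-\beta_{k,j}+\alpha_ju_j1_{j=k}+\sum_i\kappa_{i,j}\gamma_{i,k}M_i'(\theta+\gamma_i^Tu).
\end{equation}
We have $\re(u_j^2)\le(\re u_j)^2$ and $|M_i(s)|\le M_i(\re s)$. With the signs in Assumption~\ref{ass}(I), this shows that for $(\rho,q)\in\mathcal D$,
\begin{equation}\label{eq:mono}
\re\theta\le\rho,\quad\re u\le q,\quad\re u_j=q_j\qquad\Longrightarrow\qquad\re F_j(\theta,u)\le F_j(\rho,q).
\end{equation}

\subsubsection{An invariant set on which the Riccati flow contracts}

Call $q\in\R^m$ a \emph{barrier} if $(\rho,q)\in\mathcal D^\circ$ and $F(\rho,q)<0$.

\begin{lemma}\label{lem:barrier}
Every barrier $q$ satisfies $q>0$ and $u^*(\theta)<q$ for all real $\theta\le\rho$. There are a vector $p>0$ and barriers $q$, arbitrarily close to $u^*(\rho)$, with $F_u(\rho,q)p<0$.
\end{lemma}

\begin{proof}
The matrix $B=-F_u(0,0)$ is the transpose of the matrix in (III), and its off-diagonal entries are nonpositive. Thus $B^{-1}=\int_0^\infty e^{-sB}ds$ has nonnegative entries and maps positive vectors to positive vectors. For a barrier $q$, convexity gives $-Bq\le F(0,q)\le F(\rho,q)<0$, so $q>0=u^*(0)$. By \eqref{eq:mono}, the continuous curve $u^*(\theta)$, $\theta\le\rho$, never meets the boundary of $\{u\le q\}$. This proves the first claim.

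For small $\varepsilon>0$, the point $(0,\varepsilon B^{-1}\mathbf 1)$ lies in $\mathcal D^\circ$, and there $F=-\varepsilon\mathbf 1+O(\varepsilon^2)<0$. Join it by a segment to $(\rho',u^*(\rho'))$, where $\rho<\rho'<\theta_c$. By convexity, the point $(\rho,q^0)$ of this segment gives a barrier $q^0$. Put $p=q^0-u^*(\rho)>0$. Again by convexity, $q=u^*(\rho)+sp$ is a barrier for $0<s\le1$, and $F_u(\rho,u^*(\rho))p\le F(\rho,q^0)<0$. By continuity, $F_u(\rho,q)p<0$ for small $s$.
\end{proof}

Fix such $p$ and $q$, write $\bar L=F_u(\rho,q)$, and choose $c>0$ with $\bar Lp\le-cp$. Let
\[
K=\{u\in\mathbb C^m:\re u\le q\},\qquad\|u\|=\max_j|u_j|/p_j .
\]
For $\theta\in\HH$ and $u,\tilde u\in K$, we have $F(\theta,u)-F(\theta,\tilde u)=L(u-\tilde u)$, where $L$ is the average of $F_u(\theta,\cdot)$ over the segment from $\tilde u$ to $u$. By \eqref{eq:jac}, $\re L_{j,j}\le\bar L_{j,j}$, and $|L_{j,k}|\le\bar L_{j,k}$ for $j\ne k$. So, as $s\downarrow0$, the operator norm of $\mathrm{Id}+sL$ is
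\[
\max_j\Big(|1+sL_{j,j}|+s\sum_{k\ne j}|L_{j,k}|\frac{p_k}{p_j}\Big)\le1-cs+O(s^2).
\]
This is the logarithmic norm estimate of Dahlquist and Lozinskii; see \cite{Soderlind}. Let $w,\tilde w$ be $C^1$ curves in $K$ with $w'=F(\theta,w)$. The estimate shows that the right derivative of $\|w-\tilde w\|$ is at most $-c\|w-\tilde w\|+\|\tilde w'-F(\theta,\tilde w)\|$. Therefore
\begin{equation}\label{eq:contract}
\|w(t)-\tilde w(t)\|\le e^{-ct}\|w(0)-\tilde w(0)\|+c^{-1}\sup_{[0,t]}\|\tilde w'-F(\theta,\tilde w)\| .
\end{equation}
The last term is needed only in Section~\ref{sec:nec}.

\subsubsection{Uniform exponential convergence: proof of (i)}

For $\theta\in\HH$, let $w(t)=w(t,\theta)$ be the maximal solution of the Riccati equation
\[
w'=F(\theta,w),\qquad w(0)=0 .
\]
It stays in $K$. Indeed, at a first time when some $\re w_j$ reached $q_j$ we would have $\re w_j'\ge0$, contrary to \eqref{eq:mono}. Apply \eqref{eq:contract} with $\tilde w=w(\cdot+s)$, divide by $s$ and let $s\downarrow0$. This gives
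\begin{equation}\label{eq:speed}
\|w'(t)\|\le e^{-ct}\|F(\theta,0)\|\le Ce^{-ct}.
\end{equation}
Hence $w$ is bounded, exists for all time, and converges at rate $e^{-ct}$ to a zero of $F(\theta,\cdot)$ in $K$, all uniformly in $\theta\in\HH$. By \eqref{eq:contract}, $K$ contains only one such zero. For real $\theta$ it is $u^*(\theta)$, by Lemma~\ref{lem:barrier}. We denote it by $u^*(\theta)$ for all $\theta\in\HH$, and we set $\eta(\theta)=G(\theta,u^*(\theta))$ and
\begin{equation}\label{eq:psi}
\psi(\theta)=\exp\left(x_0^Tu^*(\theta)+\int_0^\infty\big[G(\theta,w(\tau,\theta))-\eta(\theta)\big]d\tau\right).
\end{equation}
The function $G$ is Lipschitz in $u\in K$, uniformly in $\theta\in\HH$, so the integrand is uniformly $O(e^{-c\tau})$. Solutions of analytic ODEs depend analytically on parameters, and uniform limits preserve analyticity. Thus $\eta$ and $\psi$ are bounded on $\HH$ and analytic in its interior, and $\psi>0$ for real $\theta$. Part (i) now follows from the case $s=0$ of the transform formula
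\begin{equation}\label{eq:affine}
\E\big[e^{\theta(V(t)-V(s))}\,\big|\,\mathbb F_s\big]=\exp\left(w(t-s)^TX(s)+\int_0^{t-s}G(\theta,w(\tau))\,d\tau\right),\qquad0\le s\le t .
\end{equation}

To verify \eqref{eq:affine}, note that the generator of $(X,V)$ multiplies the function $e^{\theta V+u^TX}$ by $G(\theta,u)+F(\theta,u)^TX$. Let $Y(s)$ be $e^{\theta V(s)}$ times the right side of \eqref{eq:affine}. By It\^o's formula and the Riccati equation, $Y$ is a local martingale on $[0,t]$. Choose $\nu>1$ so close to $1$ that $(\nu\rho,\nu q)\in\mathcal D^\circ$ and $F(\nu\rho,\nu q)<0$. Then
\begin{equation}\label{eq:super}
S(s)=\exp\big(\nu\rho V(s)+\nu q^TX(s)-sG(\nu\rho,\nu q)\big)
\end{equation}
is a positive local supermartingale, hence a supermartingale. Since $V,X\ge0$ and $w\in K$, we have $|Y|^\nu\le C_tS$ on $[0,t]$ for a constant $C_t$. So the values of $Y$ at stopping times are bounded in $L^\nu$, and $Y$ is a martingale. This proves \eqref{eq:affine}.\qed

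\subsubsection{Decay along vertical lines: proof of (ii)}

Let $\theta=h+\ii y$, $\bar u=u^*(h)$ and $u^*(\theta)=\xi+\ii\zeta$. The curve $w(\cdot,\theta)$ does not depend on $\rho$ or $q$. We may thus use the invariance of $K$ with $h$ in place of $\rho$, and let the barrier tend to $\bar u$. This gives $\xi\le\bar u$, and also $\bar u\ge0$ because barriers are positive. With $y_i=y+\gamma_i^T\zeta$, put
\[
e_i=M_i(h+\gamma_i^T\bar u)-\re M_i(\theta+\gamma_i^Tu^*(\theta))
=\E\Big[e^{(h+\gamma_i^T\bar u)Z_i}-e^{(h+\gamma_i^T\xi)Z_i}\cos(y_iZ_i)\Big].
\]
The first exponential is at least $1$ and at least the second exponential. Considering the two signs of the cosine, we obtain $e_i\ge\frac12\E[1-\cos(y_iZ_i)]\ge0$.

The quantity to be bounded below is
\[
\Gamma:=\eta(h)-\re\eta(\theta)=b^T(\bar u-\xi)+\sum_i\lambda_ie_i .
\]
All terms are nonnegative and $b>0$, so $|\bar u-\xi|\le C\Gamma$ and $\lambda_ie_i\le\Gamma$. Since $F_j(h,\bar u)=0=\re F_j(\theta,u^*(\theta))$ and $\xi$ is bounded, we also have
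\[
\tfrac12\alpha_j\zeta_j^2+\sum_i\kappa_{i,j}e_i=\big(\beta^T(\bar u-\xi)\big)_j-\tfrac12\alpha_j(\bar u_j^2-\xi_j^2)\le C\Gamma .
\]
Assumption~\ref{ass}(II) now gives $|\zeta|^2+\sum_ie_i\le C\Gamma$. Finally, the inequality $1-\cos(x-x')\le2(1-\cos x)+(x')^2$ yields
\[
D(y)\le\sum_i\Big(4e_i+(\gamma_i^T\zeta)^2\,\E[Z_i^2]\Big)\le C\Gamma .
\]
This completes the proof of Theorem~\ref{thm:transform}.\qed

\section{A counterexample and the proof of Theorem~\ref{thm:nec}}\label{sec:nec}

Both arguments rest on the fact that an accurate expansion forces $V(s)$ to charge short intervals. Let the marks be non-lattice, write $P(s)=\PP(V(s)\ge Rs)$, and suppose that \eqref{eq:claimed} holds for a given $v\ge1$. Theorem~\ref{thm:main}(2) gives $d_0=\psi(h)/h>0$. So, up to a factor $1+o(s^{-v})$, $P(s)$ is a smooth function whose logarithmic derivative tends to $-\I(R)<0$. If $\ell>0$ is of exact order $s^{-v}$, it follows that $P(s+\ell)/P(s)=1-\I(R)\ell+o(\ell)$. As $V$ is nondecreasing, we obtain for large $s$
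\begin{equation}\label{eq:local}
\PP\big(Rs\le V(s)<Rs+R\ell\big)\ge P(s)-P(s+\ell)\ge c\,\ell\,s^{-1/2}e^{-s\I(R)} .
\end{equation}

\subsection{A counterexample}

Take any model whose marks are uniform on $\{1,\sqrt2\}$. One admissible choice is $d=m=n=1$, $b=\beta=\alpha_1=\lambda_1=1$ and $\kappa=\gamma=0$, for which $V$ is a compound Poisson process. The values of $V(s)$ have the form $j+k\sqrt2$ with integers $j,k\ge0$. At most $x+2$ such numbers lie in $[x,x+1)$, since each $k$ contributes at most one. For large $x$, this interval therefore contains an interval $[Rs,Rs+\frac1{2x})$ free of them. This contradicts \eqref{eq:local} with $v=1$. Hence \eqref{eq:claimed} fails already for $v=1$, whatever the constants $d_0,d_1$.

\subsection{Proof of Theorem~\ref{thm:nec}}

\begin{proof}
Fix $\rho\in(h,\theta_c)$ and $v\ge3$. For large $y$, put $t=y^{1/v}$. We bound
\[
\Xi=e^{-t\eta(h)}\,\E\big[e^{hV(t)}(1-\cos(yV(t)))\big]
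\]
from both sides.

There are at least $cyt^{-2}$ times $s\in[t-t^{-2},t]$ with $yRs\in\frac\pi2+2\pi\mathbb Z$. The corresponding intervals $U_s=[Rs,Rs+\pi/y)$ are disjoint, and $\cos(yx)\le0$ for $x\in U_s$. By \eqref{eq:local}, $\PP(V(s)\in U_s)\ge cy^{-1}t^{-1/2}e^{-t\I(R)}$. We transfer this bound to time $t$. By \eqref{eq:speed}, $\|w(\tau,\theta)\|\le C\tau$ uniformly in $\theta\in\HH$, so letting $\theta\to-\infty$ in \eqref{eq:affine} gives
\[
\PP(V(t)=V(s)\mid\mathbb F_s)\ge e^{-C(t-s)(1+|X(s)|)} .
\]
This is at least $c$ when $|X(s)|\le t^2$. Moreover, $\PP(|X(s)|>t^2)\le Ce^{Ct-ct^2}$ by Markov's inequality for \eqref{eq:super}. Hence $\PP(V(t)\in U_s)\ge cy^{-1}t^{-1/2}e^{-t\I(R)}$. Summing over $s$ and using $\I(R)=hR-\eta(h)$, we get $\Xi\ge ct^{-5/2}$.

For the upper bound, choose $\omega\in(0,\frac12]$ with $h+\gamma_i^Tq\le(1-\omega)(\rho+\gamma_i^Tq)$ for all $i$. For $u\in K$, H\"older's inequality gives
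\[
|M_i(h+\ii y+\gamma_i^Tu)-M_i(h+\gamma_i^Tu)|\le\E\big[e^{(h+\gamma_i^Tq)Z_i}|e^{\ii yZ_i}-1|\big]\le CD(y)^\omega .
\]
So replacing $h$ by $h+\ii y$ changes $F$ and $G$ on $K$ by at most $CD(y)^\omega$. By \eqref{eq:contract}, the same is true of $w$ at all times. The exponent in \eqref{eq:affine} with $s=0$ therefore changes by a number $z$ with $|z|\le CtD(y)^\omega$. We have $\re z\le0$, because $|\E[e^{(h+\ii y)V(t)}]|\le\E[e^{hV(t)}]$. Thus $\Xi\le C|1-e^z|\le C|z|\le CtD(y)^\omega$.

Together, the two bounds give $D(y)\ge cy^{-7/(2\omega v)}$ for all large $y$. Since $v$ is arbitrary and $\omega$ does not depend on it, \eqref{eq:C} follows.
\end{proof}

\appendix

\section{Proofs of Propositions~\ref{prop:laplace} and \ref{prop:parseval}}

\subsection{Proof of Proposition~\ref{prop:laplace}}

\begin{proof}
Take $\delta$ so small that $A$ and $\Phi$ are analytic, with $\re\Phi\ge\Phi(h)/2$, on the closed disc of radius $\delta$ about $h$. For real $s$ and $z\in[-\delta,\delta]$, let
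\[
H(z,s)=A(h+\ii z)\,e^{-s^2\Phi(h+\ii z)/2}.
\]
Then $|\partial_z^jH(z,s)|\le C_je^{-cs^2}$. Substitute $y=s/\sqrt t$ and apply Taylor's formula in the first argument of $H$. The expression to be expanded becomes
\[
\frac1{2\pi\sqrt t}\int_{|s|\le\delta\sqrt t}H\Big(\frac s{\sqrt t},s\Big)ds
=\frac1{2\pi\sqrt t}\left(\sum_{j=0}^{2v+1}\frac{t^{-j/2}}{j!}\int_\R s^j\,\partial_z^jH(0,s)\,ds+O(t^{-v-1})\right),
\]
where extending the integrals to $\R$ costs only $O(e^{-ct})$. The terms with odd $j$ vanish, since $H$ is even in $s$. For $j=2k$, differentiate the Gaussian integral
\[
\int_\R s^{2k}H(z,s)\,ds=\sqrt{2\pi}\,\frac{(2k)!}{2^k\,k!}\,\big(A\Phi^{-k-1/2}\big)(h+\ii z)
\]
$2k$ times at $z=0$. This produces the factor $\ii^{2k}=(-1)^k$ and gives the stated coefficients.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:parseval}}

\begin{proof}
After rescaling $x$, we may assume $T=1$. Put $\Lambda=\int_{-1}^1|\chi|$. Let $k$ be the probability density proportional to $(\sin(x/4)/x)^4$. It is bounded below on $[0,1]$, it has a finite first absolute moment, and $\hat k$ vanishes outside $[-1,1]$. Fourier inversion gives
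\[
\int k(x-j)\,\mu(dx)\le\frac{\Lambda}{2\pi}\quad(j\in\mathbb Z),\qquad\int f*k\,d\mu=\frac1{2\pi}\int_{-1}^1\hat f\,\hat k\,\chi .
\]
The first relation shows that $\mu([j,j+1))\le C\Lambda$. Hence, for every $s$,
\[
\int|f(x)-f(x-s)|\,\mu(dx)\le C\Lambda\sum_{j\in\mathbb Z}\TV\big(f;[j-|s|,j+1+|s|]\big)\le C\Lambda(1+|s|)\TV(f).
\]
Integrating against $k(s)\,ds$ gives $|\int(f-f*k)\,d\mu|\le C\Lambda\TV(f)$. Finally, $|\hat f(y)|\le\TV(f)/|y|$ and $|1-\hat k(y)|\le C|y|$. So deleting $\hat k$ from the second relation also costs at most $C\Lambda\TV(f)$.
\end{proof}

\end{document}
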